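\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\fdesc}{{\textup{f-desc}}}
\newcommand{\etBr}{{\textup{\'et,Br}}}
\newcommand{\MW}{{\textup{MW}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\WA}{WA}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
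\numberwithin{equation}{section}

\begin{document}

\title[The Hasse principle for ample divisors]{The Hasse principle for ample divisors implies weak approximation for subvarieties of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutz showed that if finite descent accounts for all failures of the Hasse principle on subvarieties of abelian varieties, then it also accounts for all failures of weak approximation. Over number fields we obtain a stronger conclusion from a weaker hypothesis. Suppose only that the \'etale-Brauer obstruction accounts for the failures of the Hasse principle on smooth ample divisors of abelian varieties over $\Q$. We prove that finite descent, the Brauer-Manin obstruction and the Mordell-Weil sieve then each cut out the closure of the rational points, on every closed subvariety of an abelian variety over every number field. Moreover, it suffices to sieve at suitable sets of primes of arbitrarily small density.
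\end{abstract}

\maketitle

\section{Introduction}

Let $X \subset A$ be a subvariety of an abelian variety over a number field $k$. Subvarieties are closed and reduced, but may be singular or reducible. Inside $X(\A_k) = \prod_v X(k_v)$ we have the set $X(\A_k)^\fdesc$ of points surviving all torsors under finite $k$-group schemes, the Brauer set $X(\A_k)^{\Br}$, and the \'etale-Brauer set $X(\A_k)^\etBr$, which is contained in both. Write $A(\A_k)_\bullet$ for the profinite group of connected components of $A(\A_k)$, and $\overline{X(k)}$ for the closure of $X(k)$ in this group. The Mordell-Weil sieve leaves the set $X(\A_k)^\MW$ of adelic points of $X$ with image in $\overline{A(k)}$. Finally, for a subset $V$ of the set $\Omega = \Omega_k$ of places of $k$, put
\[
	\calS_V(X) := \{\, x \in A(\A_k)^\fdesc \;:\; x_v \in X(k_v) \text{ for all } v \in V \,\}\,.
\]
This set uses only coverings of $A$, and it tests membership in $X$ only at the places in $V$. All of these sets contain $X(k)$, and (see Section~\ref{sec:towers})
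\begin{equation}\label{eq:sets}
	X(\A_k)^\etBr,\ X(\A_k)^\fdesc,\ X(\A_k)^{\Br},\ X(\A_k)^\MW \ \subseteq\ \calS_\Omega(X)\ \subseteq\ \calS_V(X)\,.
\end{equation}
We will compare the following assertions about $X$.
\begin{align*}
	\HP^\etBr: &\qquad X(\A_k)^\etBr \ne \emptyset \text{ implies } X(k) \ne \emptyset\,.\\
	\HP^\fdesc: &\qquad X(\A_k)^\fdesc \ne \emptyset \text{ implies } X(k) \ne \emptyset\,.\\
	\HP^V: &\qquad \calS_V(X) \ne \emptyset \text{ implies } X(k) \ne \emptyset\,.\\
	\WA^V: &\qquad \text{The image of $\calS_V(X)$ in $A(\A_k)_\bullet$ is $\overline{X(k)}$}\,.
\end{align*}
Each implies those listed before it.

Call $V$ \defi{admissible} if, for some finite Galois extension $L/k$, it contains all but finitely many of the finite places whose Frobenius in $\Gal(L/k)$ is the identity or a complex conjugation. Every cofinite set of places is admissible. So is the set of primes $p \equiv \pm 1 \bmod n$ when $k = \Q$, and so is the set of places splitting completely in any given finite extension when $k$ is totally imaginary. Our main result says that the first assertion, for one class of smooth varieties over one field, implies the last in general. Corollary~\ref{cor:main} is a sharper form.

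\begin{Theorem}\label{thm:main}
	Suppose that over some number field $k_0$, for instance $\Q$, $\HP^\etBr$ holds for all smooth ample divisors on abelian varieties of dimension at least $4$. Then $\WA^V$ holds for every number field $k$, every subvariety of an abelian variety over $k$, and every admissible $V \subset \Omega_k$.
\end{Theorem}

\begin{Corollary}\label{cor:intro}
	The hypothesis of Theorem~\ref{thm:main} implies the following over every number field $k$.
	\begin{enumerate}
		\item For every $X \subset A$, each of $X(\A_k)^\etBr$, $X(\A_k)^\fdesc$, $X(\A_k)^{\Br}$ and $X(\A_k)^\MW$ has image $\overline{X(k)}$ in $A(\A_k)_\bullet$.
		\item The Tate-Shafarevich group of every abelian variety has trivial divisible subgroup.
		\item For every smooth, projective, geometrically irreducible curve $C$ of genus at least $2$, the image $C(\A_k)_\bullet^{\Br}$ of the Brauer set in $\pi_0(C(\A_k))$ is $C(k)$.
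	\end{enumerate}
\end{Corollary}

If the ground field is fixed, we can also bound the dimension in which the Hasse principle is needed.

\begin{Theorem}\label{thm:dim}
	Let $d \ge 1$. If $\HP^\fdesc$ holds for all smooth, geometrically irreducible subvarieties of dimension $2d$ of abelian varieties over $k$, then $\WA^\Omega$ holds for all smooth subvarieties of dimension at most $d$ of abelian varieties over $k$. In particular, $\HP^\fdesc$ for surfaces in abelian varieties over $k$ implies $C(\A_k)^{\Br}_\bullet = C(k)$ for all curves $C/k$ as in Corollary~\ref{cor:intro}.
\end{Theorem}

The next result is unconditional and limits how far the conclusion can be strengthened.

\begin{Theorem}\label{thm:sharp}
	Let $k$ be a number field.
	\begin{enumerate}
		\item If $\Omega_k \setminus V$ is admissible, then $\HP^V$ fails for some subvariety of an abelian variety over $k$.
		\item Suppose $k$ has a real place and let $r \ge 2$. There is a smooth ample divisor $Y$ of dimension $r$ on an abelian variety over $k$ such that $Y(k)$ is a single point, while $Y(\A_k)^\fdesc$ meets at least two connected components of $Y(\A_k)$. If $r \ge 3$, so does $Y(\A_k)^\etBr$.
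	\end{enumerate}
\end{Theorem}

Suppose $k$ is totally imaginary and $V$ is the set of places with Frobenius in a given union of conjugacy classes of a finite Galois group. Under the hypothesis of Theorem~\ref{thm:main}, part (1) shows that $\WA^V$ holds for all $X$ if and only if the identity is one of these classes. Part (2) shows that weak approximation has to be formulated in $A(\A_k)_\bullet$, as we have done. Its literal formulation in $X(\A_k)_\bullet = \pi_0(X(\A_k))$ is false. Proposition~\ref{prop:real} says exactly what holds on $X(\A_k)$ itself.

The closest earlier result is \cite[Theorem 1.1]{CreutzWA}. There Creutz assumes $\HP^\fdesc$ for all subvarieties of abelian varieties over a global field, and deduces the statement about $X(\A_k)^\fdesc$ in Corollary~\ref{cor:intro}(1) over that field. His Theorem 1.2 does the same for the Mordell-Weil sieve. Neither passes from one obstruction to another, changes the field, or omits places. The statements in Corollary~\ref{cor:intro}(1) and (3) are conjectures originating with Scharaschkin \cite{Scharaschkin} and Skorobogatov \cite{Skorobogatov}; see \cite[Question 7.4]{Poonen}, \cite{Stoll} and \cite[Conjecture C]{PoonenVoloch}. In \cite{CreutzAML} Creutz proves the Mordell-Weil statement over global function fields when $A_\kbar$ has no nonzero isotrivial quotient. He also derives analogues over totally imaginary number fields from an adelic Mordell-Lang conjecture, and notes that real places cause difficulties.

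We treat only number fields, where the conjectures remain open. What we prove is that they are equivalent to the hypothesis of Theorem~\ref{thm:main}. We do not know whether the Hasse principle for curves alone would suffice, or whether complex conjugations can be left out of the definition of admissibility.

The step from $\HP^V$ to $\WA^V$ is the covering argument of \cite{CreutzWA}, which for curves is in \cite{Stoll}. The main work lies in obtaining $\HP^V$. We place an arbitrary $X$ inside a smooth ample divisor with the same rational points, and compute the \'etale-Brauer set of this divisor from the Lefschetz theorems. Lefschetz theorems were used in a similar way in projective space by Sarnak and Wang \cite{SarnakWang} and by Poonen \cite{PoonenCI}. The idea of killing Brauer classes on coverings of $A$ comes from \cite{CreutzBr}. To omit places we observe that the sets $V$ for which $\HP^V$ can fail are closed under finite unions, and we construct enough of them to cover the complement of any admissible set.

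\section{Towers of coverings}\label{sec:towers}

Recall that $x \in X(\A_k)$ lies in $X(\A_k)^\fdesc$ if, for every torsor $Z \to X$ under a finite $k$-group scheme $G$, it lifts to an adelic point of a twist $Z^\tau$ with $\tau \in \HH^1(k,G)$. It lies in $X(\A_k)^\etBr$ if the twist and the lift can always be chosen so that the lift is orthogonal to $\Br(Z^\tau)$. Both sets are functorial in $X$.

We call $Y \subset A$ a \defi{smooth complete intersection} if there is a chain $A = Y^0 \supset \dots \supset Y^c = Y$ in which each term is a smooth ample divisor on the preceding one. This section contains the proofs of the following two results.

\begin{Theorem}\label{thm:lefschetz}
	Let $Y \subset A$ be a smooth complete intersection. If $\dim Y \ge 2$, then $Y(\A_k)^\fdesc = \calS_\Omega(Y)$. If $\dim Y \ge 3$, then also $Y(\A_k)^\etBr = \calS_\Omega(Y)$.
\end{Theorem}

An \defi{$n$-covering} $\pi : T \to A$ is a twist of multiplication by $n$ by a class $\xi \in \HH^1(k,A[n])$. Thus $T$ is a torsor under $A$ and $\pi(t+a) = \pi(t) + na$. A point of $A(k_v)$ lifts to $T(k_v)$ exactly when its Kummer class is the restriction of $\xi$.

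Every torsor $T$ under $A$ is a subvariety of an abelian variety. Indeed, if $K/k$ is finite and $T(K) \ne \emptyset$, there is a closed immersion
\begin{equation}\label{eq:visible}
	T \hookrightarrow \Res_{K/k}(T_K) \simeq \Res_{K/k}(A_K)\,.
\end{equation}

\begin{Proposition}\label{prop:cover}
	Let $x \in \calS_V(X)$ and $j \ge 1$. There is a $j!$-covering $\pi_j : T_j \to A$ with $\pi_j(T_j(k)) \subset x + j!\,A(\A_k)$ such that $X_j := \pi_j^{-1}(X)$, embedded in an abelian variety by~\eqref{eq:visible}, satisfies $\calS_V(X_j) \ne \emptyset$.
\end{Proposition}

\begin{Corollary}\label{cor:cover}
	If $\HP^V$ holds for all subvarieties of abelian varieties over $k$ which are finite \'etale over $X$, then $\WA^V$ holds for $X$.
\end{Corollary}

\begin{proof}
	Let $x \in \calS_V(X)$. Each $X_j$ has a rational point, whose image is a point $P_j \in X(k)$ in $x + j!\,A(\A_k)$. Since $A(\A_k)_\bullet$ is profinite, the $P_j$ converge to the image of $x$. Conversely, $\calS_V(X)$ contains $X(k)$ and is compact by Lemma~\ref{lem:formal} below, so its image contains $\overline{X(k)}$.
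\end{proof}

By a \defi{tower} we mean a sequence $\cdots \to T_3 \to T_2 \to T_1 = A$ obtained by twisting $\cdots \to A \xrightarrow{3} A \xrightarrow{2} A$ by a compatible system of cocycles with values in the groups $A[j!]$. Each $T_j \to A$ is then a $j!$-covering.

\begin{Lemma}\label{lem:kill}
	Let $Y$ be either $A$ or a smooth complete intersection in $A$ of dimension at least $2$. Let $(T_j)$ be a tower, let $Y_j \subset T_j$ be the preimage of $Y$, and let $y^{(j)} \in Y_j(\A_k)$ be compatible adelic points. Then $y^{(j)} \in Y_j(\A_k)^\fdesc$ for all $j$. If $\dim Y \ge 3$, then $y^{(j)} \in Y_j(\A_k)^\etBr$.
\end{Lemma}

\begin{proof}
	Smoothness and ampleness are preserved by finite \'etale pullback. By the Lefschetz hyperplane theorem $Y_{j,\kbar}$ is therefore connected, and $\pi_1(Y_{j,\kbar}) \simeq \pi_1(T_{j,\kbar}) \simeq \widehat\Z^{2\dim A}$. For $i \ge j$ the transition map on these groups is multiplication by $i!/j!$, which is divisible by any given integer once $i$ is large.

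	Let $Z \to Y_j$ be a torsor under a finite group scheme $G$. For large $i$ it becomes trivial on $Y_{i,\kbar}$. As $Y_i$ is geometrically connected, the pullback of $Z$ to $Y_i$ comes from a class $\tau \in \HH^1(k,G)$. Hence $Y_i \to Y_j$ factors through $Z^\tau$, and the image of $y^{(i)}$ in $Z^\tau(\A_k)$ lifts $y^{(j)}$. This proves the first claim.

	For the second claim it now suffices to show that every $y^{(j)}$ is orthogonal to $\Br(Y_j)$. Let $n \ge 1$. Since $\dim Y \ge 3$, the Lefschetz theorem gives $\HH^q(T_{i,\kbar},\mu_n) \simeq \HH^q(Y_{i,\kbar},\mu_n)$ for $q \le 2$. Multiplication by $m$ on $A$ acts on $\HH^q(A_\kbar,\mu_n)$ as $m^q$. So $\varinjlim_i \HH^q(Y_{i,\kbar},\mu_n)$ is $\mu_n$ for $q = 0$ and vanishes for $q = 1,2$. The limit of the Hochschild-Serre spectral sequences shows that
	\[
		\HH^2(k,\mu_n) \longrightarrow \varinjlim_i \HH^2(Y_i,\mu_n)
	\]
	is surjective. Any $\alpha \in \Br(Y_j)$ is torsion, so lifts to $\HH^2(Y_j,\mu_n)$ for some $n$. Its pullback to some $Y_i$ thus comes from $\Br(k)$ and is orthogonal to $y^{(i)}$. Therefore $\alpha$ is orthogonal to $y^{(j)}$.
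\end{proof}

\begin{Lemma}\label{lem:tower}
	For $x \in A(\A_k)$ the following are equivalent.
	\begin{enumerate}
		\item $x \in A(\A_k)^\fdesc$.
		\item For every $n$, the point $x$ lifts to an adelic point of some $n$-covering.
		\item The point $x$ lifts to compatible points $x^{(j)} \in T_j(\A_k)$ on some tower.
	\end{enumerate}
\end{Lemma}

\begin{proof}
	By definition (1) implies (2), and (3) implies (1) by Lemma~\ref{lem:kill}. Assume (2). The classes in $\HH^1(k,A[j!])$ which restrict to the Kummer class of $x_v$ at every $v$ form a nonempty subset of the finite $j!$-Selmer group. These sets form an inverse system, so we may choose compatible classes in them. Since the maps $A[(j+1)!] \to A[j!]$ are surjective, these classes have compatible representing cocycles, which define a tower. For each $v$ the fibres of $T_j(k_v) \to A(k_v)$ above $x_v$ are finite and nonempty, so their inverse limit is nonempty.
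\end{proof}

\begin{Lemma}\label{lem:formal}
	The set $A(\A_k)^\fdesc$ is a closed subgroup of $A(\A_k)$ containing the preimage of $\overline{A(k)}$. Membership in it is preserved by products of abelian varieties, by finite extension of the ground field, and by Weil restriction.
\end{Lemma}

\begin{proof}
	We use Lemma~\ref{lem:tower}(2). For fixed $n$, the points lifting to an $n$-covering form a subgroup, because the Kummer maps are homomorphisms. This subgroup is a finite union of compact sets $\pi(T(\A_k))$. It contains $A(k)$, and it contains the identity component of $A(\A_k)$, which is divisible. This gives the first statement. The second holds because products, base changes and Weil restrictions of $n$-coverings are $n$-coverings.
\end{proof}

Points of $A(\A_k)^{\Br}$ survive all torsors under finite commutative group schemes \cite[Section 6.1]{Skorobogatov}, so they satisfy Lemma~\ref{lem:tower}(2). Together with Lemma~\ref{lem:formal} and functoriality, this gives~\eqref{eq:sets}.

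\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}]
	A point of $\calS_\Omega(Y)$ lifts to a tower by Lemma~\ref{lem:tower}. The lifts lie on the $Y_j$, so Lemma~\ref{lem:kill} applies. The opposite inclusions are in~\eqref{eq:sets}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
	Lift $x$ to points $x^{(j)}$ on a tower. By Lemma~\ref{lem:kill}, $x^{(j)}$ survives finite descent on $T_j$, and hence on the abelian variety containing $T_j$. Its components at $V$ lie on $X_j$, so $x^{(j)} \in \calS_V(X_j)$. If $t \in T_j(k)$, then $t = x^{(j)} + a$ with $a \in A(\A_k)$, and $\pi_j(t) = x + j!\,a$.
\end{proof}

\section{Smooth varieties with prescribed rational points}\label{sec:smooth}

By a theorem of Mazur and Rubin \cite[Theorem 1.1]{MazurRubin}, over every number field $k$ there is an elliptic curve $E$ with $E(k) = 0$. We fix one, and identify $A$ with $A \times \{0\} \subset A \times E^N$. Linear systems and their members are understood to be defined over $k$.

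\begin{Theorem}\label{thm:envelope}
	Let $X$ be a subvariety of an abelian variety $A/k$ of dimension $g \ge 1$.
	\begin{enumerate}
		\item If $X \ne A$, there is a linear system of ample divisors on $A \times E^g$ which has a smooth member, and all of whose smooth members $Y$ satisfy $X \subset Y$ and $Y(k) = X(k)$.
		\item If $X$ is smooth of dimension at most $d$, where $d \ge 1$, there is a smooth complete intersection $Y \subset A \times E^{2d+1}$ of dimension $2d$ with $X \subset Y$ and $Y(k) = X(k)$.
	\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:envelope}
	Let $n_0 \ge 4$. Suppose that, on abelian varieties over $k$ of dimension at least $n_0$, every linear system of ample divisors with a smooth member has a smooth member satisfying $\HP^\etBr$. Then $\HP^\Omega$ holds for all subvarieties of abelian varieties over $k$.
\end{Corollary}

\begin{proof}
	Suppose $X(k) = \emptyset$ and $x \in \calS_\Omega(X)$. Then $X \ne A$. After multiplying $A$ by a power of $E$ we may assume $2g \ge n_0$. Every smooth member $Y$ of the linear system in Theorem~\ref{thm:envelope}(1) has $Y(k) = \emptyset$. But $(x,0)$ lies in $\calS_\Omega(Y)$, which equals $Y(\A_k)^\etBr$ by Theorem~\ref{thm:lefschetz}. This contradicts the hypothesis.
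\end{proof}

We need a Bertini theorem of the kind proved by Kleiman and Altman \cite{KleimanAltman}.

\begin{Lemma}\label{lem:bertini}
	Let $P/k$ be an abelian variety of dimension $n$. Let $W \subset P$ be a closed subscheme of dimension at most $d$ whose tangent spaces at geometric points have dimension at most $e$. Let $\calL$ be an ample line bundle such that $H := \HH^0(P,\calI_W \otimes \calL)$ generates $\calI_W \otimes \calL$. Suppose $1 \le c < n$ and $c \le n-d-e$. Then all $(s_1,\dots,s_c)$ in a dense Zariski open subset of $H^c$ cut out a smooth complete intersection of codimension $c$.
\end{Lemma}

\begin{proof}
	The hypotheses persist when $c$ is decreased. So it suffices to show, over $\kbar$, that $c$ general sections have independent differentials at each of their common zeros. Away from $W$ this is Bertini's theorem in characteristic zero. At $p \in W$, the map $s \mapsto ds(p)$ sends $H$ onto the annihilator of the tangent space of $W$, which has dimension at least $n-e$. The tuples with dependent differentials at $p$ thus have codimension at least $n-e-c+1 > d$ in $H^c$. As $p$ varies over $W$, they sweep out a subset which is not dense.
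\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
	(1) Choose a very ample $\calL_0$ on $A$ such that $\calI_X \otimes \calL_0$ is globally generated, and a basis $f_1,\dots,f_m$ of its global sections. Choose a field extension $K/k$ of degree $m$ with basis $\omega_1,\dots,\omega_m$, and set
	\[
		f := N_{K/k}(\omega_1f_1 + \dots + \omega_mf_m) \in \HH^0(A,\calL_0^{m})\,.
	\]
	Over $\kbar$ this is a product of nonzero sections, so its zero scheme $D$ is a divisor. It contains $X$. The norm form has no nontrivial zero over $k$, so $D(k) = X(k)$.

	Let $\calM$ be very ample on $E^g$. Put $\calL = \calL_0^m \boxtimes \calM$ and $W = D \times \{0\}$. The sheaf $\calI_W \otimes \calL$ is generated by $f \otimes \HH^0(\calM)$ together with $\HH^0(\calL_0^m) \otimes \HH^0(\calI_{\{0\}} \otimes \calM)$. Consider the linear system defined by $H = \HH^0(\calI_W \otimes \calL)$. It has a smooth member by Lemma~\ref{lem:bertini} with $(n,d,e,c) = (2g,g-1,g,1)$.

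	Let $s \in H$ define a smooth member $Y$. Since $s$ vanishes on the scheme $D$, we have $s|_A = \lambda f$ for some $\lambda \in k$. Suppose $\lambda = 0$. The normal bundle of $A$ in $A \times E^g$ is trivial, so along $A$ the differential $ds$ is given by $g$ sections of $\calL_0^m$. These have a common zero, because $\calL_0$ is ample and $\dim A = g$. This contradicts the smoothness of $Y$. Hence $Y \cap A = D$. All rational points of $A \times E^g$ lie on $A$, so $Y(k) = D(k) = X(k)$.

	(2) Apply Lemma~\ref{lem:bertini} to $W = X \subset A \times E^{2d+1}$, with $\calL$ sufficiently ample, $e = d$ and $c = g+1$. The space $H$ has no base points on $A \setminus X$, so $g+1$ general sections have no common zero there. The resulting $Y$ has dimension $2d$ and meets $A$ in the set $X$. Again $Y(k) = X(k)$.
\end{proof}

\begin{Lemma}\label{lem:curves}
	If $\WA^\Omega$ holds for all smooth curves in abelian varieties over $k$, then $C(\A_k)^{\Br}_\bullet = C(k)$ for every smooth, projective, geometrically irreducible curve $C/k$ of genus at least $2$.
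\end{Lemma}

\begin{proof}
	We may assume $C(\A_k)^{\Br} \ne \emptyset$. The curve embeds in the torsor $\operatorname{Pic}^1_C$, hence in an abelian variety, so $C(k) \ne \emptyset$ by~\eqref{eq:sets}. Use a rational point to embed $C$ in its Jacobian $J$. Since $C(k)$ is finite, the image of $C(\A_k)^{\Br}$ in $J(\A_k)_\bullet$ is $C(k)$.

	It remains to recall why $\pi_0(C(k_v)) \to \pi_0(J(k_v))$ is injective for real $v$. If the class of $P - P'$ lies in the identity component, then $P - P' = 2D + \operatorname{div}(h)$ with $D$ and $h$ defined over $k_v$. The right side has even degree on each circle of $C(k_v)$, so $P$ and $P'$ lie on the same circle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
	Let $X$ be smooth of dimension at most $d$ with $\calS_\Omega(X) \ne \emptyset$, and let $Y$ be as in Theorem~\ref{thm:envelope}(2). Then $Y$ is geometrically irreducible, and $Y(\A_k)^\fdesc \ne \emptyset$ by Theorem~\ref{thm:lefschetz}. So $X(k) = Y(k) \ne \emptyset$. Thus $\HP^\Omega$ holds for all smooth subvarieties of dimension at most $d$. Now apply Corollary~\ref{cor:cover} and Lemma~\ref{lem:curves}.
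\end{proof}

\section{Changing the ground field}

Galois descent for the sets in~\eqref{eq:sets} has been studied by Creutz, Pajwani and Voloch \cite{CPV}. The statement we need has a direct proof.

\begin{Theorem}\label{thm:field}
	If $\HP^\Omega$ holds for all subvarieties of abelian varieties over one number field, then the same is true over every number field.
\end{Theorem}

\begin{proof}
	It suffices to pass up and down a finite extension $K/k$. Assume the statement over $k$, and let $X \subset A$ be defined over $K$ with $\calS_{\Omega_K}(X) \ne \emptyset$. By Lemma~\ref{lem:formal}, the subvariety $X' = \Res_{K/k}X$ of $\Res_{K/k}A$ has $\calS_{\Omega_k}(X') \ne \emptyset$. So $X(K) = X'(k) \ne \emptyset$.

	Now assume the statement over $K$. By what we have just shown, we may enlarge $K$ and assume $K/k$ is Galois, with group $\Gamma$. Let $X \subset A$ be defined over $k$ with $\calS_{\Omega_k}(X) \ne \emptyset$, and let $\pi_j : X_j \to X$ be as in Proposition~\ref{prop:cover}. By Lemma~\ref{lem:formal} we have $\calS_{\Omega_K}(X_{j,K}) \ne \emptyset$, so there is a point $t_j \in X_j(K)$. Put $P_j = \pi_j(t_j)$ and consider the homomorphism
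	\[
		\phi : A(K) \to N := \prod_{\sigma \in \Gamma}A(K)\,, \qquad a \mapsto (\sigma a - a)_\sigma\,.
	\]
	Its kernel is $A(k)$. As $\pi_j$ is defined over $k$, we have $\sigma P_j - P_j = j!\,(\sigma t_j - t_j)$, and so $\phi(P_j) \in j!\,N$.

	By Faltings' theorem \cite{Faltings}, $X(K)$ is a finite union of cosets of subgroups of $A(K)$. One of them, say $P + M$, contains $P_j$ for infinitely many $j$. The class of $\phi(P)$ in the finitely generated group $N/\phi(M)$ is then divisible by every positive integer, so it is zero. Therefore $P + M$ meets $\ker\phi$, and $X(k) \ne \emptyset$.
\end{proof}

\section{Omitting places}

Call $V \subset \Omega_k$ \defi{negligible} if $\HP^V$ fails for some subvariety of some abelian variety over $k$. Subsets of negligible sets are negligible. The following is Theorem~\ref{thm:sharp}(1).

\begin{Theorem}\label{thm:negligible}
	The complement of an admissible set is negligible.
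\end{Theorem}

Before proving this we deduce the main results, by means of the next lemma.

\begin{Lemma}\label{lem:union}
	The union of two negligible sets is negligible.
\end{Lemma}

\begin{proof}
	For $i = 1,2$ let $X_i \subset A_i$ satisfy $X_i(k) = \emptyset$ and $x_i \in \calS_{V_i}(X_i)$. Then
	\[
		X = (X_1 \times A_2) \cup (A_1 \times X_2) \subset A_1 \times A_2
	\]
	has no rational point, and $(x_1,x_2) \in \calS_{V_1 \cup V_2}(X)$ by Lemma~\ref{lem:formal}.
\end{proof}

\begin{Corollary}\label{cor:main}
	For any number field $k_0$ and any $n_0 \ge 4$, the following are equivalent.
	\begin{enumerate}
		\item On abelian varieties over $k_0$ of dimension at least $n_0$, every linear system of ample divisors with a smooth member has at least one smooth member satisfying $\HP^\etBr$.
		\item $\HP^\etBr$ holds for all smooth ample divisors on abelian varieties over $k_0$ of dimension at least $n_0$.
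		\item $\WA^V$ holds for all number fields $k$, all subvarieties of abelian varieties over $k$, and all admissible $V \subset \Omega_k$.
	\end{enumerate}
\end{Corollary}

\begin{proof}
	By~\eqref{eq:sets}, (3) implies (2), which in turn implies (1). Assume (1), and let $V \subset \Omega_k$ be admissible. Corollary~\ref{cor:envelope} and Theorem~\ref{thm:field} show that $\Omega_k$ is not negligible. Since $\Omega_k \setminus V$ is negligible, Lemma~\ref{lem:union} shows that $V$ is not. In other words, $\HP^V$ holds for all subvarieties of abelian varieties over $k$. Corollary~\ref{cor:cover} gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:intro}]
	The theorem is contained in Corollary~\ref{cor:main}. Parts (1) and (3) of Corollary~\ref{cor:intro} follow from~\eqref{eq:sets} and Lemma~\ref{lem:curves}. By (1) and~\eqref{eq:visible}, every torsor under an abelian variety over a number field with nonempty Brauer set has a rational point. This statement is equivalent to (2) by \cite[Theorem 5]{CreutzBr}.
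\end{proof}

We turn to Theorem~\ref{thm:negligible}. A nonzero profinite multiple of a rational point can vanish at many places, as Creutz observes in \cite[Section 3]{CreutzAML}. We will use such multiples on abelian varieties chosen to suit a given element of $G_k = \Gal(\kbar/k)$.

\begin{Lemma}\label{lem:twist}
	Let $\sigma \in G_k$ have infinite order and let $\ell$ be a prime. There are a finite extension $F/k$ fixed pointwise by $\sigma$ and an abelian variety $B/F$ such that $B(F)$ is infinite and $\det(1-\sigma \mid T_\ell B) \ne 0$.
\end{Lemma}

\begin{proof}
	Let $K$ be the fixed field of $\sigma$. The group $G_K$ is infinite and topologically generated by $\sigma$, so it has cyclic quotients of arbitrarily large order. Let $\alpha_1,\alpha_2$ be the eigenvalues of $\sigma$ on the Tate module $T_\ell E$. Choose a cyclic quotient of order $n$ such that neither $\alpha_i$ is a primitive $n$-th root of unity.

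	Multiplication by $\zeta_n$ on $\Z[\zeta_n] \simeq \Z^{\varphi(n)}$ defines an automorphism of order $n$ of $E^{\varphi(n)}$. Let $B/K$ be the twist of $E_K^{\varphi(n)}$ by the homomorphism from $G_K$ sending $\sigma$ to this automorphism. The eigenvalues of $\sigma$ on $T_\ell B$ are the products $\zeta\alpha_i$ with $\zeta$ a primitive $n$-th root of unity. None of them is $1$.

	Im and Larsen \cite{ImLarsen} proved that a nonzero abelian variety over a field of characteristic zero with procyclic absolute Galois group has infinite rank. So $B(K)$ contains a point of infinite order. Both $B$ and this point are defined over some finite extension $F$ of $k$ inside $K$.
\end{proof}

\begin{Lemma}\label{lem:nbhd}
	Every $\sigma \in G_k$ of infinite order has an open neighbourhood $U$ such that the finite places of $k$ having a decomposition group which meets $U$ form a negligible set.
\end{Lemma}

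\begin{proof}
	It suffices to prove this for the places not dividing a given prime $\ell$. We can then intersect the neighbourhoods obtained for $\ell = 2$ and $\ell = 3$ and use Lemma~\ref{lem:union}.

	Take $F$ and $B$ from Lemma~\ref{lem:twist}. Let $m$ be the $\ell$-adic valuation of $\det(1-\sigma \mid T_\ell B)$, and let $U$ be the set of $\tau \in G_F$ for which $\det(1-\tau \mid T_\ell B)$ has valuation $m$. This is an open neighbourhood of $\sigma$ in $G_k$. Multiplying by the adjugate of $1-\tau$ shows that a point of $B[\ell^\infty]$ fixed by some $\tau \in U$ is killed by $\ell^m$.

	Choose $Q \in B(F)$ whose class modulo torsion is not divisible by $\ell$. The finite subvariety
	\[
		Z := \{\, b \in B \;:\; \ell^m(Q - \ell b) = 0 \,\}
	\]
	has no $F$-point. Let $a \in \widehat\Z = \prod_p \Z_p$ have component $0$ at $\ell$ and $1/\ell$ at all other primes. Let $z \in B(\A_F)$ be a lift of $aQ \in \overline{B(F)}$. Then $z \in B(\A_F)^\fdesc$ by Lemma~\ref{lem:formal}.

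	Suppose $v \nmid \ell$ is a finite place of $k$, and that the decomposition group of a place of $\kbar$ above $v$ contains some $\tau \in U$. Let $w$ be the restriction of that place to $F$. The point $Q - \ell z_w = (1-\ell a)Q$ lies in the pro-$\ell$ part of $B(F_w)$. This is $B(F_w)[\ell^\infty]$, because $B(F_w)$ has an open pro-$p$ subgroup with $p \ne \ell$. Since $\tau \in G_F$, it belongs to a decomposition group of $w$, and so fixes $B(F_w)[\ell^\infty]$. Thus $\ell^m(Q - \ell z_w) = 0$, that is, $z_w \in Z(F_w)$.

	It remains to descend to $k$. Let $A = \Res_{F/k}B$, with its canonical morphism $q : A_F \to B$. Let $X \subset A$ be the image of $q^{-1}(Z)$ under the finite morphism $A_F \to A$. Above a $k$-point of $A$ there is just one point of $A_F$, and it is $F$-rational. So $Z(F) = \emptyset$ implies $X(k) = \emptyset$. Under $B(\A_F) = A(\A_k)$, the point $z$ becomes a point $x \in A(\A_k)^\fdesc$. For $v$ and $w$ as above, $x_v$ gives a point of $A_F(F_w)$ which $q$ maps to $z_w \in Z(F_w)$. Hence $x_v \in X(k_v)$ for all such $v$, as required.
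\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negligible}]
	Let $L/k$ be as in the definition of admissibility. Let $\Sigma \subset G_k$ be the compact set of elements whose image in $\Gal(L/k)$ is neither the identity nor a complex conjugation. By the Artin-Schreier theorem, every nontrivial element of finite order in $G_k$ is a complex conjugation. So all elements of $\Sigma$ have infinite order, and finitely many of the neighbourhoods in Lemma~\ref{lem:nbhd} cover $\Sigma$. By Lemma~\ref{lem:union}, the finite places with a decomposition group meeting $\Sigma$ form a negligible set. It contains all but finitely many of the places outside the given admissible set.

	It remains to show that each single place $v$ is negligible. If $v$ is finite, its decomposition groups contain elements of infinite order, and Lemma~\ref{lem:nbhd} applies. If $v$ is archimedean, take $X = E[2] \setminus \{0\}$, which has no rational point. Let $x_v$ be a point of order $2$ on the identity component of $E(k_v)$, and let $x_w = 0$ for $w \ne v$. Then $x \in \calS_{\{v\}}(X)$ by Lemma~\ref{lem:formal}.
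\end{proof}

\section{The real places}

We first construct the examples announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
	Let $v$ be a real place and identify $k_v$ with $\R$. Let $A = E^{r+1}$, let $\calM$ be very ample on $A$, and put $H = \HH^0(A,\calI_{\{0\}} \otimes \calM^3)$. Choose a point $p \ne 0$ on the identity component of $A(\R)$. Choose a real section $u_0$ of $\calM$ which vanishes at $0$ but not at $p$, and a basis $u_1,\dots,u_m$ of the real sections vanishing at $p$. Let $\Delta \subset A(\R)$ be a small closed ball about $p$ on which $u_0$ has no zero. In particular $0 \notin \Delta$. For small $\epsilon > 0$, the section
	\[
		s = u_0\,(u_1^2 + \dots + u_m^2 - \epsilon u_0^2) \in H \otimes_k \R
	\]
	has the property that $s/u_0^3$ is negative at $p$ and positive on $\partial\Delta$. This is an open condition on $s$, and $H$ is dense in $H \otimes_k \R$. By Lemma~\ref{lem:bertini} with $W = \{0\}$, some element of $H$ with the same property defines a smooth ample divisor $Y$.

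	We have $Y(k) = \{0\}$. The set $Y(\R) \cap \Delta$ is nonempty, is open and closed in $Y(\R)$, and does not contain $0$. Choose $y_v$ in it and put $y_w = 0$ for $w \ne v$. Then $y$ and $0$ lie in different components of $Y(\A_k)$. But $y$ has trivial image in $A(\A_k)_\bullet$, so $y \in \calS_\Omega(Y)$. Theorem~\ref{thm:lefschetz} completes the proof.
\end{proof}

In these examples two real components cannot be told apart by any finite torsor. We end by showing that $\WA^\Omega$ allows no other discrepancy. Call two points of $X(k_v)$ \defi{equivalent} if every torsor over $X$ under a finite $k$-group scheme $G$ takes the same value at both points in $\HH^1(k_v,G)$.

\begin{Proposition}\label{prop:real}
	Suppose $X \subset A$ is smooth, geometrically irreducible and satisfies $\WA^\Omega$. A point $x \in X(\A_k)$ survives finite descent if and only if there is a point $x'$ in the closure of $X(k)$ in $X(\A_k)$ such that $x_v = x'_v$ for all finite $v$, and $x_v$ is equivalent to $x'_v$ for all archimedean $v$.
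\end{Proposition}

\begin{proof}
	The set $X(\A_k)^\fdesc$ is closed \cite[Section 5]{Stoll}, so it contains the closure of $X(k)$. This shows that the condition is sufficient.

	Conversely, let $x \in X(\A_k)^\fdesc$. By $\WA^\Omega$ and the compactness of $X(\A_k)$, some $x'$ in the closure of $X(k)$ agrees with $x$ at all finite places. Consider a torsor under a finite group scheme $G$. Its values at $x$ and $x'$ come from global cocycles $\tau$ and $\tau'$. Choose a finite Galois extension $L/k$ with $G(L) = G(\kbar)$ such that both cocycles factor through $\Gal(L/k)$. They are cohomologous on the decomposition group of every finite place of $L$. The decomposition group of an archimedean place is cyclic, so by Chebotarev's theorem it is also that of a finite place. Hence $\tau$ and $\tau'$ have the same class at the archimedean places as well.
\end{proof}

\end{document}
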